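\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{LINEAR PICK INTERPOLATION FOR PAIRS OF SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

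\begin{abstract}
We show that in the Dirichlet space, and in the spaces on the ball with kernels $(1-\la z,w\ra)^{-a}$, $0<a<1$, the interpolant of least Hilbert space norm solves every Pick problem up to a constant. Multipliers therefore extend from arbitrary sets by uniformly bounded linear operators. The same holds for every pair $(s^a,\ell)$, where $s$ is a complete Pick factor of $\ell$ and $0<a<1$. The restriction $a<1$ is sharp.
\end{abstract}
\maketitle

\section{INTRODUCTION}

\subsection{The single kernel setting}
Let $\cH_k$ be a Hilbert function space on a set $X$, with kernel $k$, that contains the constants. A set $E\subset X$ gives rise to two interpolation problems. The one in $\cH_k$ is linear. If $P_E$ is the orthogonal projection onto the closed span of $\{k_\lambda:\lambda\in E\}$, then $P_Ef$ is the function of least norm that agrees with $f$ on $E$. The one in the multiplier algebra $\Mult(\cH_k)$ is Pick's problem. When $k$ is a complete Pick kernel, a positivity condition decides whether it can be solved \cite{AM}. However, the solutions supplied by commutant lifting or by realization formulas depend on the data nonlinearly.

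Linear solutions are known to exist when $E$ is an interpolating sequence. This is due to P.~Beurling for $H^\infty$ (see \cite[Theorem VII.2.1]{Garnett}), to B{\o}e \cite{Boe} for the Dirichlet space, and to Aleman, Hartz, McCarthy and Richter \cite{AHMR} for all complete Pick spaces; see also \cite{Hartz}. For general sets, $H^\infty$ suggests that one should expect no such result. There, a classical averaging argument produces $N$-point sets for which every linear method has norm at least $c\log N$.

\subsection{Pairs of kernels}
Now let $\ell$ be a second kernel on $X$, and let $P_E$ denote the corresponding projection in $\cH_\ell$. As $\Mult(\cH_k,\cH_\ell)\subset\cH_\ell$, we may apply $P_E$ to multipliers. By a \textit{linear operator of interpolation} for $E$ we mean a bounded linear operator $T$ on $\Mult(\cH_k,\cH_\ell)$ such that $T\phi$ agrees with $\phi$ on $E$ and depends only on $\phi|_E$. This is the same as a bounded linear extension operator from the trace space, equipped with the quotient norm.

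Suppose $k$ is a complete Pick factor of $\ell$. Continuing the work in \cite{AHMR}, Tsikalas \cite{Tsikalas} characterized the interpolating sequences for $\Mult(\cH_k,\cH_\ell)$ by the Carleson condition for $\cH_k$ together with $n$-weak separation by $\ell$ for all $n$. He also showed that each of them has a linear operator of interpolation. We ask what remains when all separation and Carleson conditions are dropped.

\begin{question}\label{Q}
\textit{For which pairs $(k,\ell)$ do all subsets of $X$ have linear operators of interpolation, with uniformly bounded norms? Can $P_E$ itself be such an operator?}
\end{question}

\subsection{Main results}
For $a>0$, let $\cD_a$ be the space on the unit ball $\BB_d\subset\mathbb C^d$ with kernel $(1-\la z,w\ra)^{-a}$. Let $\cD_0$ be the Dirichlet space, with kernel $-\la z,w\ra^{-1}\log(1-\la z,w\ra)$. Thus $\cD_1$ is the Drury--Arveson space, $\cD_d$ is the Hardy space, and $a>d$ gives the weighted Bergman spaces. On this scale we answer Question \ref{Q} completely.

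\begin{theorem}\label{main}
Let $d<\infty$ and $0\le a\le b$. For the space $\Mult(\cD_a,\cD_b)$, the following are equivalent:
\begin{itemize}
\item[(i)] $a<1$;
\item[(ii)] the projections $P_E$, $E\subset\BB_d$, are uniformly bounded in the multiplier norm;
\item[(iii)] all finite subsets of $\BB_d$ have linear operators of interpolation, with uniformly bounded norms.
\end{itemize}
\end{theorem}

The substance is (i)$\Rightarrow$(ii). It follows from three theorems on arbitrary invariant subspaces, so interpolation with multiplicities is covered as well. The first, proved in Section \ref{pairs}, holds on any set $X$.

\begin{theorem}\label{thmpairs}
Let $s$ be a normalized complete Pick factor of $\ell$. Let $k=s^a$ with $0<a<1$, or let $k=1+\log s$ and $a=0$. Suppose $\cN\subset\cH_\ell$ is a closed subspace invariant under $\Mult(\cH_s)$, and let $P$ be the orthogonal projection onto $\cN^\perp$. Then
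$$\|P\phi\|_{\Mult(\cH_k,\cH_\ell)}\le C(a)\,\|\phi\|_{\Mult(\cH_k,\cH_\ell)}.$$
\end{theorem}

The case $k=\ell$ requires a different mechanism. In Section \ref{maxpr} we prove a maximum principle.

\begin{theorem}\label{thmmax}
Let $k=s^a$, where $s$ is a normalized complete Pick kernel on $X$ and $0<a<1$. Suppose $\cN\subset\cH_k$ is a closed multiplier invariant subspace, and let $P$ be the orthogonal projection onto $\cN^\perp$. Then
$$\sup_{x\in X}|P\phi(x)|\le C(a)\,\|\phi\|_{\Mult(\cH_k)}.$$
\end{theorem}

In Section \ref{diag} we upgrade this to a multiplier estimate on the ball.

\begin{theorem}\label{thmdiag}
Let $d<\infty$ and $0\le a<1$. The orthogonal projection onto any closed multiplier invariant subspace of $\cD_a$ maps $\Mult(\cD_a)$ into itself, with norm at most $C(a,d)$.
\end{theorem}

Up to a constant, then, a Pick problem is solved by inverting a Gram matrix.

\begin{corollary}\label{corpick}
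Let $(k,\ell)$ be as in Theorem \ref{thmpairs} with $a>0$, or let $k=\ell$ be the kernel of $\cD_a$, $0\le a<1$. If the matrix $[\ell(\lambda_i,\lambda_j)-w_i\overline{w_j}k(\lambda_i,\lambda_j)]_{i,j=1}^N$ is positive semi-definite, then the function $u\in\operatorname{span}\{\ell_{\lambda_j}\}$ with $u(\lambda_i)=w_i$ has multiplier norm at most $C$. The constant does not depend on $N$, the nodes or the values.
\end{corollary}

Section \ref{linear} contains the proof of Theorem \ref{main} and applications to complemented ideals, Schauder bases and interpolating sequences. It also shows that Theorem \ref{thmpairs} fails if one assumes only that $s^a$ divides $\ell$. We do not know whether the constant in Theorem \ref{thmdiag} can be taken independent of $d$.

Two special cases have precedents. For $\phi=1$, Theorems \ref{thmmax} and \ref{thmdiag} follow from the fact that extremal functions are contractive multipliers \cite{RS,MT}. When $\cH_\ell$ is the Hardy space of the disk, $P$ can be written in terms of the Riesz projection. Theorem \ref{thmpairs} for $\Mult(\cD_a,H^2)$ is then a form of the theorem of Maz'ya and Verbitsky \cite{MV} on singular integrals and Sobolev multipliers.

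Our proof of Theorem \ref{thmpairs} follows the extrapolation strategy of \cite{RdF,MV}, which is to dominate a test function by a good weight. Since no measure is available, the weights will be accretive multipliers of the Drury--Arveson space. The proof of Theorem \ref{thmmax} is modelled on Maz'ya's approach to the Wiener test through weighted positivity \cite{Mazya}.

\section{PRELIMINARIES}

Constants in $\lesssim$ and $\asymp$ depend only on the exponents involved and on the parameter $\delta$ below. In Sections \ref{diag} and \ref{linear} they may also depend on $d$.

\subsection{Complete Pick factors}
A \textit{normalized complete Pick kernel} is a kernel of the form
\begin{equation}\label{cp}
s(x,y)=\frac1{1-\la\iota(x),\iota(y)\ra},
\end{equation}
where $\iota$ maps $X$ into the open unit ball of a Hilbert space and vanishes at some point. It is a \textit{factor} of $\ell$ if $\ell/s$ is positive semi-definite. For $0<a\le1$, the Taylor coefficients of $1-(1-x)^a$ are nonnegative, so $s^a$ is again of the form \eqref{cp}.

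A function $\phi$ lies in the unit ball of $\Mult(\cH_k,\cH_\ell)$ exactly when $\ell(x,y)-\phi(x)\overline{\phi(y)}k(x,y)$ is positive semi-definite. Hence
\begin{equation}\label{growth}
|\phi(x)|\le\|\phi\|_{\Mult(\cH_k,\cH_\ell)}\,\|\ell_x\|/\|k_x\|.
\end{equation}
By the Schur product theorem, $\Mult(\cH_k)\subset\Mult(\cH_\ell)$ contractively whenever $k$ is a factor of $\ell$.

\begin{theorem}[{\cite[Section 4]{AHMR}}]\label{pick}
Let $k$ be a normalized complete Pick factor of $\ell$, let $E\subset X$ and let $w:E\to\mathbb C$. If $\ell(x,y)-w(x)\overline{w(y)}k(x,y)$ is positive semi-definite on $E$, then $w$ extends to an element of the unit ball of $\Mult(\cH_k,\cH_\ell)$.
\end{theorem}

\subsection{Spaces on the ball}
Write $H^2_d=\cD_1$ and $\cM=\Mult(H^2_d)$. Unless stated otherwise, unmarked norms and inner products of functions on $\BB_d$ are those of $H^2_d$. We use two standard facts \cite{Arveson}. First, $\sum_jM_{z_j}M_{z_j}^*=I-P_0$, where $P_0$ is the projection onto the constants. Second, $\|pq\|\le\|p\|\|q\|$ for homogeneous polynomials $p,q$.

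For $f$ with homogeneous expansion $\sum f_n$, put
$$\|f\|_{(\sigma)}^2=\sum_n(n+1)^\sigma\|f_n\|^2 .$$
Then $\|f\|_{\cD_a}^2=\sum\gamma_n\|f_n\|^2\asymp\|f\|^2_{(1-a)}$, where $\gamma_n=n!/(a)_n$ if $a>0$ and $\gamma_n=n+1$ if $a=0$. For $\lambda\in\TT$, set $f_\lambda(z)=f(\lambda z)$ and $\Delta_\lambda f=f_\lambda-f$. Normalized arc length on $\TT$ is denoted by $dm$.

\begin{lemma}\label{ball}
Let $0\le a<1$ and $\sigma=1-a$.
\begin{itemize}
\item[(a)] There is a positive measure $J$ on $\TT\setminus\{1\}$, invariant under conjugation, such that
$$\la f,g\ra_{\cD_a}=\la f,g\ra+\int\la\Delta_\lambda f,\Delta_\lambda g\ra\,dJ(\lambda).$$
\item[(b)] $\|uf\|_{(\sigma)}\lesssim\|u\|_{(\sigma)}\|f\|_{(3/2)}$.
\item[(c)] The kernel of $\cD_0$ equals $s^{2/3}$ for a normalized complete Pick kernel $s$.
\item[(d)] $\Mult(\cD_a)\subset\cM$ contractively.
\end{itemize}
\end{lemma}

\begin{proof}
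(a) We need $\gamma_n-1=\int|\lambda^n-1|^2dJ$. For $a=0$, take $dJ=|\lambda-1|^{-2}dm$. For $a>0$, we have $\gamma_{n+1}-\gamma_n=(1-a)\int_0^1x^n(1-x)^{a-1}dx$, so
$$\gamma_n-1=(1-a)\int_0^1(1-x^n)(1-x)^{a-2}dx.$$
It remains to note that $1-x^n$ is the Poisson integral of $\frac12|\lambda^n-1|^2$ at $x$.

(b) Use $(j+n+1)^{\sigma/2}\le2(j+1)^{\sigma/2}+2(j+1)^{\sigma/2-3/4}(n+1)^{3/4}$ and Young's inequality to get
$$\|uf\|_{(\sigma)}\le2\|u\|_{(\sigma)}\sum_n\|f_n\|+2\|f\|_{(3/2)}\sum_j(j+1)^{\sigma/2-3/4}\|u_j\|.$$
Now apply the Cauchy--Schwarz inequality to both sums.

(c) The function $K(x)=-x^{-1}\log(1-x)=\int_0^1(1-tx)^{-1}dt$ is holomorphic off $[1,\infty)$ and omits $(-\infty,0]$. Write $K^{-3/2}=1-\sum_{n\ge1}c_nx^n$. We must show that $c_n\ge0$. One computes $c_1=3/4$ and $c_2=1/32$. Since $K^{-3/2}$ is bounded near $1$ and is $O(|x|^{3/2})$ at infinity, Cauchy's formula gives
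$$c_n=\frac1\pi\int_1^\infty|K(x+i0)|^{-3/2}\sin\big(\tfrac32\vartheta(x)\big)\frac{dx}{x^{n+1}},\qquad n\ge2,$$
where $\vartheta(x)=\arg(-\log(x-1)+i\pi)$ increases from $0$ to $\pi$. The integrand is positive to the left of a point $x_0$ and negative to its right. Hence $x_0^{n-2}c_n\ge c_2>0$.

(d) In all cases the kernel of $\cD_a$ has the form $(1-\sum e_n\la z,w\ra^n)^{-1}$ with $e_n\ge0$ and $\sum e_n\le1$. The Drury--Arveson kernel divided by it is $\sum(1-e_1-\dots-e_n)\la z,w\ra^n$, which is positive semi-definite.
\end{proof}

\subsection{Accretive multipliers}
By a \textit{module} we mean a Hilbert space with a unital contractive representation of $\cM$. We use the same letter for a multiplier and for the operator representing it.

Call $W\in\cM$ \textit{accretive} if $\re M_W\ge\epsilon I$ on $H^2_d$ for some $\epsilon>0$. Equivalently, $\|e^{-tW}\|_\cM\le e^{-\epsilon t}$ for $t>0$, so the inequality $\re W\ge\epsilon I$ holds on every module. We write
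$$\|h\|_W^2=\re\la Wh,h\ra .$$
If $W$ is accretive, then so is $W^{-1}$, and the principal powers $W^\zeta$ belong to $\cM$. Von Neumann's inequality for the half-plane gives $\|W^{it}\|_\cM\le e^{\pi|t|/2}$.

\begin{definition}
For $0<\delta\le1/2$, let $\cS_\delta$ be the set of $W\in\cM$ such that $We^{q}$ is accretive whenever $\|q\|_\cM\le\delta$. Let $\cR_\delta=\{W^{1/2}:W\in\cS_\delta\}$.
\end{definition}

Both classes are invariant under rotations, and $1\in\cS_\delta$ because $e^{1/2}-1<1$.

\begin{lemma}\label{cone}
If $F,G\in\cR_\delta$, then $FG\in\cS_\delta$ and $F+G\in\cR_\delta$. In particular, $\cR_\delta\subset\cS_\delta$.
\end{lemma}

\begin{proof}
The class $\cS_\delta$ is closed under sums, positive multiples and inverses. The identity
$$FG=\frac1\pi\int_0^1\big(tF^{-2}+(1-t)G^{-2}\big)^{-1}\frac{dt}{\sqrt{t(1-t)}}$$
holds pointwise on $\BB_d$, and the integral converges in $\cM$. So $FG\in\cS_\delta$, and therefore $(F+G)^2=F^2+2FG+G^2\in\cS_\delta$. As $F+G$ has positive real part, it is the principal square root.
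\end{proof}

The next lemma is a square root estimate in the sense of Kato \cite{Kato}. The link between such estimates and bounded imaginary powers on the form domain is known; see \cite{ABH}.

\begin{lemma}\label{kato}
Let $W\in\cS_\delta$. On every module, and for all $q\in\cM$,
\begin{gather}
|\la qWh,h'\ra|\lesssim\|q\|_\cM\|h\|_W\|h'\|_W,\label{form}\\
\|W^{1/2}h\|\asymp\|(W^{1/2})^*h\|\asymp\|h\|_W.\label{sqrt}
\end{gather}
\end{lemma}

\begin{proof}
If $\|q\|_\cM\le\delta/2$, then $\|\log(1+q)\|_\cM\le\delta$, so $W(1+q)$ is accretive. Multiplying $q$ by scalars, we get $|\la qWh,h\ra|\le2\delta^{-1}\|q\|_\cM\|h\|_W^2$ for all $q$. Let $B=\re W$ and $\kappa=4/\delta$. The norm of an operator is at most twice its numerical radius, so
$$\|B^{-1/2}qWB^{-1/2}\|\le\kappa\|q\|_\cM .$$
This is \eqref{form}. The operator $Z=B^{-1/2}WB^{-1/2}$ has real part $I$, whence $\|Z^{-1}\|\le1$ and
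$$\|B^{1/2}qB^{-1/2}\|=\|Z^{-1}B^{-1/2}WqB^{-1/2}\|\le\kappa\|q\|_\cM .$$
Take $q=W^{it}$ in these two inequalities. They show that the entire function $\Phi(\zeta)=B^{1/2-\zeta}W^\zeta B^{-1/2}$ has norm at most $\kappa e^{\pi|t|/2}$ at $\zeta=it$ and at $\zeta=1+it$. The three lines theorem, applied to $e^{\zeta^2}\Phi(\zeta)$, gives $\|\Phi(1/2)\|\lesssim1$. That is, $\|W^{1/2}h\|\lesssim\|h\|_W$. The same argument applies to the adjoints. The lower bounds now follow from $\|h\|_W^2\le\|W^{1/2}h\|\|(W^{1/2})^*h\|$.
\end{proof}

\section{Minimal norm interpolation for pairs}\label{pairs}

\subsection{Majorants}
Fix $0<\sigma\le1$. Put $\beta=\frac12-\frac\sigma8$ and choose $\delta\in(0,\frac12]$ with $e^\delta-1<\cos\pi\beta$. Our aim is the following result, in which no constant depends on $d$.

\begin{proposition}\label{major}
For every nonzero polynomial $f$ on $\BB_d$ there is $F\in\cR_\delta$ such that
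$$\|f/F\|_\cM\lesssim1,\qquad\|F\|_{(\sigma)}\lesssim\|f\|_{(\sigma)},\qquad\|F\|_{(3/2)}\lesssim\|f\|_{(3/2)} .$$
\end{proposition}

We first treat one scale.

\begin{lemma}\label{one}
Let $g\ne0$ be a polynomial of degree less than $N$. There is $G\in\cR_\delta$ such that $\|g/G\|_\cM\lesssim1$ and $\|G\|^2_{(\tau)}\lesssim N^\tau\|g\|^2$ for $\tau\in\{\sigma/2,7/4\}$.
\end{lemma}

\begin{proof}
Let $r=1-\frac1{2N}$ and $\xi(z)=g(z/r)$, so that $\|\xi\|\le2\|g\|$. On $H^2_d\otimes H^2_d$, consider $Y=\sum_jM_{z_j}\otimes M_{z_j}^*$. As $(M_{z_j})_j$ is a row contraction,
\begin{equation}\label{Y}
\|Yy\|^2\le\sum_j\|(I\otimes M_{z_j}^*)y\|^2=\|y\|^2-\|(I\otimes P_0)y\|^2 .
\end{equation}
In particular, $Y$ has a unitary dilation. So for each vector $x$ there is a positive measure $\mu_x$ on $\TT$ such that, for $\psi$ holomorphic near $\overline\DD$,
$$\la\psi(Y)x,x\ra=\int\psi\,d\mu_x,\qquad\|\psi(Y)x\|^2,\ \|\psi(Y)^*x\|^2\le\int|\psi|^2d\mu_x .$$

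Let $\varphi(\zeta)=N^{1/2-\beta}(1-r\zeta)^{-\beta}$ and define the polynomial
$$U(z)=\Big\la\varphi^2\Big(\sum_jz_jM_{z_j}^*\Big)\xi,\xi\Big\ra .$$
Expanding $\varphi^2$ in a power series, we see that
\begin{equation}\label{U}
\la qUh,h'\ra=\la(q\otimes I)\varphi(Y)^2(h\otimes\xi),h'\otimes\xi\ra,\qquad q\in\cM .
\end{equation}
On $\TT$ we have $\re\varphi^2\ge|\varphi|^2\cos\pi\beta$ and $|\varphi|^2\ge1/2$. With $x=h\otimes\xi$, it follows that $U$ is accretive and
\begin{equation}\label{U2}
\|\varphi(Y)x\|^2,\ \|\varphi(Y)^*x\|^2\le\int|\varphi|^2d\mu_x\le\frac{\|h\|_U^2}{\cos\pi\beta}.
\end{equation}
Since $q\otimes I$ commutes with $Y$, \eqref{U} and \eqref{U2} give $|\la qUh,h\ra|\le\|q\|_\cM\|h\|_U^2/\cos\pi\beta$. By the choice of $\delta$, we conclude that $U\in\cS_\delta$. Put $G=U^{1/2}$.

To compare $g$ with $G$, let $y=(I-rY)^{-1}x$. Since $(I\otimes P_0)Y^nx=\xi_nh\otimes1$, we have $(I\otimes P_0)y=gh\otimes1$. By \eqref{Y},
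$$\|gh\|^2\le\|y\|^2-r^2\|Yy\|^2=\re\la(I+rY)y,x\ra=\int\frac{1-r^2}{|1-r\zeta|^2}\,d\mu_x .$$
(This is a version of the Sarason function inequality of \cite{AHMR2}.) The integrand is at most $2|1-r\zeta|^{-1}\le4|\varphi(\zeta)|^2$. So \eqref{U2} and \eqref{sqrt} give $\|gh\|\lesssim\|h\|_U\lesssim\|Gh\|$, which says that $\|g/G\|_\cM\lesssim1$.

It remains to estimate the norms of $G$. Replacing $\varphi$ by $\varphi_\lambda$ replaces $U$ by $U_\lambda$ in \eqref{U} and \eqref{U2}. Let $y_\lambda=(\varphi_\lambda-\varphi)(Y)(1\otimes\xi)$ and $H=G+G_\lambda$. By Lemma \ref{cone}, $H\in\cR_\delta$ and $H^2-U-U_\lambda$ is accretive. Therefore
\begin{align*}
|\la\Delta_\lambda G,H^*h\ra|&=|\la U_\lambda-U,h\ra|=|\la y_\lambda,(\varphi_\lambda+\varphi)(Y)^*(h\otimes\xi)\ra|\\
&\lesssim\|y_\lambda\|\big(\|h\|_U+\|h\|_{U_\lambda}\big)\lesssim\|y_\lambda\|\,\|h\|_{H^2}\lesssim\|y_\lambda\|\,\|H^*h\| .
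\end{align*}
As $H^*$ is onto, $\|\Delta_\lambda G\|\lesssim\|y_\lambda\|$. The vectors $Y^n(1\otimes\xi)$ are pairwise orthogonal and have norm at most $\|\xi\|$. Thus
$$\sum_{n\ge1}|\lambda^n-1|^2\|G_n\|^2\lesssim\|g\|^2N^{1-2\beta}\sum_{n\ge1}|\lambda^n-1|^2n^{2\beta-2}r^{2n}.$$
For $0<\tau<2$ we have $\int|\lambda^n-1|^2|\lambda-1|^{-1-\tau}dm\asymp n^\tau$. Integrating, and using $\tau+2\beta>1$, we obtain
$$\sum_{n\ge1}n^\tau\|G_n\|^2\lesssim\|g\|^2N^{1-2\beta}\sum_{n\ge1}n^{\tau+2\beta-2}r^{2n}\lesssim N^\tau\|g\|^2 .$$
Finally, $|G(0)|^2=N^{1-2\beta}\|\xi\|^2\le4N^\tau\|g\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{major}]
Let $\Pi_j$ be the projection onto the degrees $n$ with $2^j\le n+1<2^{j+1}$. For each nonzero $g^{j}=\Pi_jf$, take $G^{j}$ from Lemma \ref{one} with $N=2^{j+1}$; here the superscripts are indices. The finite sum $F=\sum_jG^{j}$ lies in $\cR_\delta$ by Lemma \ref{cone}.

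Let $\nu\in\{\sigma,3/2\}$. Using $\tau=7/4$ when $i\ge j$ and $\tau=\sigma/2$ when $i<j$, we find
$$2^{i\nu/2}\|\Pi_iG^{j}\|\lesssim2^{(i-j)(\nu-\tau)/2}\,2^{j\nu/2}\|g^{j}\|\le2^{-\sigma|i-j|/8}\,2^{j\nu/2}\|g^{j}\| .$$
Young's inequality gives $\|F\|_{(\nu)}\lesssim\|f\|_{(\nu)}$.

Next, apply \eqref{form} with $W=G^{j}\in\cS_\delta$ and $q=g^{j}/G^{j}$, and then \eqref{sqrt} with $W=F\in\cS_\delta$. This yields
$$|\la fh,h'\ra|\lesssim\sum_j\|h\|_{G^{j}}\|h'\|_{G^{j}}\le\|h\|_F\|h'\|_F\lesssim\|F^{1/2}h\|\,\|(F^{1/2})^*h'\| .$$
Multipliers commute, so $\la fh,h'\ra=\la(f/F)F^{1/2}h,(F^{1/2})^*h'\ra$. Hence $\|f/F\|_\cM\lesssim1$.
\end{proof}

\subsection{The projection estimate}

\begin{proof}[Proof of Theorem \ref{thmpairs}]
Let $\sigma=1-a$. With $\iota$ as in \eqref{cp}, we have $k(x,y)=\sum a_n\la\iota(x),\iota(y)\ra^n$, where $a_n\asymp(n+1)^{-\sigma}$. So $f\mapsto f\circ\iota$ is a coisometry onto $\cH_k$ from the space with kernel $\sum a_n\la z,w\ra^n$. The norm of that space is comparable to $\|\cdot\|_{(\sigma)}$, and polynomials in finitely many coordinates are dense in it.

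Let $\phi$ have multiplier norm $1$, and put $v=\phi-P\phi\in\cN$. It suffices to show that $\|(f\circ\iota)v\|_{\cH_\ell}\lesssim\|f\|_{(\sigma)}$ for each nonzero polynomial $f$ in finitely many, say $d$, coordinates.

Write $\iota=\iota'\oplus\iota''$, where $\iota'$ consists of these coordinates. Since
$$\ell(x,y)\big(1-\la\iota'(x),\iota'(y)\ra\big)=(\ell/s)(x,y)+\ell(x,y)\la\iota''(x),\iota''(y)\ra$$
is positive semi-definite, the action $q\cdot h=(q\circ\iota')h$ makes $\cH_\ell$ a module. The same computation with $\ell=s$ shows that $q\circ\iota'\in\Mult(\cH_s)$, so $\cN$ is invariant under this action.

Take $F$ from Proposition \ref{major}. Then $F^2v\in\cN$ is orthogonal to $\phi-v$. By \eqref{sqrt}, with all norms taken in $\cH_\ell$,
$$\|Fv\|^2\lesssim\re\la F^2v,v\ra=\re\la Fv,F^*\phi\ra\lesssim\|Fv\|\,\|F\phi\| .$$
Consequently,
$$\|fv\|\lesssim\|Fv\|\lesssim\|F\phi\|\le\|F\circ\iota'\|_{\cH_k}\lesssim\|F\|_{(\sigma)}\lesssim\|f\|_{(\sigma)},$$
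as required.
\end{proof}

\section{A maximum principle}\label{maxpr}

\subsection{Two estimates along a radius}
In this section $0<a<1$, and $\BB$ is the unit ball of a Hilbert space of any dimension. All norms and inner products of functions are those of $\cD_a(\BB)$. Fix a unit vector $e$, let $\zeta=\la z,e\ra$, and abbreviate $f(re)$ to $f(r)$. For $0\le r<1$, put
$$k_r=(1-r\zeta)^{-a},\qquad\hat k_r=(1-r^2)^{a/2}k_r,\qquad\dot k_r=\partial_rk_r=a\zeta(1-r\zeta)^{-a-1}.$$
Let $\chi_r$ be the standard involution of $\BB$ exchanging $0$ and $re$. The transformation rule for $1-\la z,w\ra$ shows that
\begin{equation}\label{mob}
V_rf=(f\circ\chi_r)\hat k_r
\end{equation}
is a unitary involution of $\cD_a(\BB)$ that exchanges $1$ and $\hat k_r$. We shall compare the quadratic forms
$$O_r(f)=\|(f-f(r))\hat k_r\|^2,\qquad D_r(f)=\re\la k_rf,f\ra-\tfrac12|f(r)|^2 .$$
The first measures the oscillation of $f$ near $re$. The second behaves like the oscillation accumulated between $0$ and $re$.

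\begin{proposition}\label{radius}
There are $c,C>0$, depending only on $a$, such that for $f,\psi\in\cD_a(\BB)$ and $0\le r\le R<1$,
\begin{gather}
|\la\dot k_r\psi,f\ra|\le\frac C{1-r}\,\|\psi\hat k_r\|\,O_r(f)^{1/2},\label{A}\\
c\int_r^RO_\rho(f)\,\frac{d\rho}{1-\rho}\le D_R(f)-D_r(f)+C\,O_r(f).\label{B}
\end{gather}
\end{proposition}

The proof rests on a pointwise inequality. For $\zeta\in\DD$, let
$$t=1-|\zeta|^2,\qquad\eta_r=\frac{t}{1-r\zeta}.$$
Then $1-\eta_r=\zeta(\bar\zeta-r)/(1-r\zeta)$, so $|1-\eta_r|=|\zeta||\chi_r(\zeta)|$. In particular, $\eta_r$ lies in the disk $\Omega=\{|1-\eta|<1\}$.

\begin{lemma}\label{point}
Let $H\in C^1(\Omega)$ satisfy $H(\eta)\asymp|\eta|^a$ and $|\nabla H(\eta)|\lesssim|\eta|^{a-1}$. Then, on $\DD$,
$$c\,t^a\int_r^R|\hat k_\rho|^2\frac{d\rho}{1-\rho}\le H(\eta_R)-H(\eta_r)+C\,t^a|\hat k_r|^2 .$$
The hypotheses hold for
$$H_1(\eta)=\re\eta^a\qquad\text{and}\qquad H_0(\eta)=\re\int_0^\eta\frac{y^{a-1}-1}{1-y}\,dy.$$
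\end{lemma}

\begin{proof}
Let $x=|1-\zeta|$, so that $|1-\rho\zeta|\asymp1-\rho+x$. The integral $I$ on the left satisfies
$$I\lesssim\int_{1-R}^{1-r}\frac{y^{a-1}\,dy}{(y+x)^{2a}}\lesssim\min\big\{(1-R+x)^{-a},\ (1-r)^ax^{-2a}\big\}.$$
If $x\le1-r$, then $t^aI\lesssim H(\eta_R)$ and $H(\eta_r)\lesssim t^a(1-r)^{-a}\lesssim t^a|\hat k_r|^2$. If $x>1-r$, then $I\lesssim|\hat k_r|^2$. In this case we also have $|\partial_\rho H(\eta_\rho)|\lesssim t^ax^{-a-1}$, and hence
$$|H(\eta_R)-H(\eta_r)|\lesssim t^a(1-r)x^{-a-1}\lesssim t^a|\hat k_r|^2 .$$
The inequality follows in both cases.

The gradient bounds for $H_0$ and $H_1$ are clear, and $H_1\asymp|\eta|^a$ since $a<1$. The function $H_0$ is harmonic in $\Omega$, continuous on $\overline\Omega$ and symmetric about the real axis. Integrating along $\partial\Omega$ gives
$$H_0(1-e^{i\vartheta})=\int_0^\vartheta\Big(2\sin\frac\tau2\Big)^{a-1}\sin\frac{(1-a)(\pi-\tau)}2\,d\tau\asymp\vartheta^a,\qquad0\le\vartheta\le\pi .$$
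So $H_0\asymp H_1$ on $\partial\Omega$, and hence on $\Omega$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{radius}]
Write $z=\zeta e+z'$ and $w=\omega e+w'$. The expansion
$$(1-\la z,w\ra)^{-a}=\sum_{n\ge0}\frac{(a)_n}{n!}\,\frac{\la z',w'\ra^n}{(1-\zeta\bar\omega)^{a+n}}$$
exhibits $\cD_a(\BB)$ as the orthogonal sum of $\cD_a(\DD)$ and of copies of the weighted Bergman spaces $\cD_{a+n}(\DD)$, $n\ge1$. Each summand reduces multiplication by $\zeta$, and the Bergman summands consist of functions vanishing on $\DD e$. Functions of $\zeta$ that are holomorphic near $\overline\DD$ are therefore multipliers. Moreover, all forms in \eqref{A} and \eqref{B} split over the summands, so we may treat each summand separately. Note that
\begin{equation}\label{dot}
|1-r\zeta|^{-a-1}\le(1-r)^{-1}|\hat k_r|^2 .
\end{equation}

On a Bergman summand, with measure $\nu$, we have $O_r(f)=\int|f|^2|\hat k_r|^2d\nu$ and $D_r(f)=\int|f|^2\re k_r\,d\nu$. Here \eqref{A} follows from \eqref{dot}. Inequality \eqref{B} follows from Lemma \ref{point}, as $H_1(\eta_r)=t^a\re k_r$.

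On $\cD_a(\DD)$, we may assume by density that $f$ and $\psi$ are polynomials. Let $dA$ be normalized area measure. We have
\begin{equation}\label{local}
\begin{gathered}
O_r(f)\asymp\int|f'|^2(1-|\chi_r|^2)^a\,dA\asymp\int|f'|^2\frac{(1-|\chi_r|^2)^a}{|\chi_r|}\,dA,\\
(1-r)^2|f'(r)|^2\lesssim O_r(f),\qquad\|f\hat k_r\|^2=|f(r)|^2+O_r(f).
\end{gathered}
\end{equation}
Indeed, \eqref{mob} reduces these statements to $r=0$, where they can be read off from Taylor coefficients. Observe also that $(1-|\chi_r|^2)^a=t^a|\hat k_r|^2$.

Testing on monomials shows that $\la\zeta g,f\ra=\int g\overline{f'}\,t^{a-1}dA$. Also, $\eta_r(r)=1$, and in the sense of distributions with respect to $dA$,
$$\frac{\partial}{\partial\zeta}\,\frac{\eta_r^a}{\bar\zeta-r}=\delta_r-\frac{a\,t^{a-1}}{(1-r\zeta)^{a+1}},$$
where $\delta_r$ is the unit mass at $r$. Since $\eta_r$ vanishes on $\TT$, integration by parts gives
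\begin{equation}\label{green}
\la\dot k_r\psi,f\ra=\int\psi'\,\overline{f'}\,\frac{\eta_r^a}{\bar\zeta-r}\,dA+\psi(r)\overline{f'(r)} .
\end{equation}
By \eqref{dot}, $|\eta_r|^a/|\zeta-r|\le(1-r)^{-1}(1-|\chi_r|^2)^a/|\chi_r|$. So \eqref{A} follows from \eqref{green}, \eqref{local} and the Cauchy--Schwarz inequality.

Now take $\psi=f$ in \eqref{green}. The real part of the last term is the derivative of $\frac12|f(r)|^2$. For nonreal $\zeta$,
$$\re\frac{\eta_r^a}{\bar\zeta-r}=\re\frac{\eta_r^{a-1}\,\partial_r\eta_r}{1-\eta_r}=\partial_r\big(H_0(\eta_r)-\log|\chi_r|\big).$$
Integrate from $r$ to $R$ and discard the positive term $-\log|\chi_R|$. We obtain
$$D_R(f)-D_r(f)\ge\int|f'|^2\Big(H_0(\eta_R)-H_0(\eta_r)-\log\frac1{|\chi_r|}\Big)dA .$$
As $\log(1/x)\lesssim(1-x^2)^a/x$ on $(0,1)$, Lemma \ref{point} and \eqref{local} give \eqref{B}.
\end{proof}

\subsection{The pointwise bound}

\begin{proof}[Proof of Theorem \ref{thmmax}]
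Let $\|\phi\|_{\Mult(\cH_k)}\le1$. Composition with $\iota$ is a coisometry from $\cD_a(\BB)$ onto $\cH_k$. The preimage of $\cN$ is multiplier invariant, and the projection $\tilde P$ onto its orthogonal complement satisfies $(\tilde Pf)\circ\iota=P(f\circ\iota)$. By Theorem \ref{pick}, $\phi$ lifts to a contractive multiplier of $\cD_a(\BB)$. We may thus assume that $\cH_k=\cD_a(\BB)$.

Write the point of evaluation as $Re$. By \eqref{mob},
$$P\phi(R)=\la P\phi,k_R\ra=\big\la V_RPV_R\big((\phi\circ\chi_R)k_R\big),1\big\ra .$$
Here $\phi\circ\chi_R$ is a contractive multiplier and $V_R\cN$ is multiplier invariant. So it is enough to show, for all $\phi$ and $\cN$, that
$$u(r)=\la\phi k_r,P1\ra$$
satisfies $|u(r)|\lesssim1$ on $[0,1)$. Clearly $|u(0)|\le1$. We shall bound the total variation of $u$.

Let $\theta=1-P1\in\cN$, $O_r=O_r(\theta)$ and $c_r=\|P\hat k_r\|^2\le1$. The number $c_r$ plays the part of a local capacity. Put $\psi=P(\phi\hat k_r)/\hat k_r$. Then $\phi-\psi\in\cN$, and
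$$\|\psi\hat k_r\|=\|P(\phi P\hat k_r)\|\le c_r^{1/2}.$$
Since $\dot k_r(\phi-\psi)\in\cN$ and $\dot k_r$ vanishes at the origin,
$$u'(r)=\la\dot k_r\psi,P1\ra=-\la\dot k_r\psi,\theta\ra .$$
By \eqref{A},
\begin{equation}\label{uprime}
|u'(r)|\lesssim\frac{(c_rO_r)^{1/2}}{1-r}.
\end{equation}

Next, $k_r\theta\in\cN$, so $\la k_r\theta,\theta\ra=\la k_r\theta,1\ra=\theta(0)$ does not depend on $r$. Hence $D_R(\theta)-D_r(\theta)\le\frac12|\theta(r)|^2$. Letting $R\to1$ in \eqref{B}, we get
$$S(r):=\int_r^1O_\rho\,\frac{d\rho}{1-\rho}\lesssim|\theta(r)|^2+O_r .$$
In particular, $S(0)\lesssim\|\theta\|^2\le1$. Moreover, $P\big((\theta-\theta(r))\hat k_r\big)=-\theta(r)P\hat k_r$, so $c_r|\theta(r)|^2\le O_r$. It follows that
$$c_rS(r)\lesssim O_r .$$
Where $S(r)>0$, \eqref{uprime} now gives
$$|u'(r)|\lesssim\frac{O_r}{(1-r)S(r)^{1/2}}=-\frac{S'(r)}{S(r)^{1/2}} .$$
Where $S(r)=0$, we have $O_r=0$ by continuity, and so $u'(r)=0$. Therefore $\int_0^1|u'|\,dr\lesssim S(0)^{1/2}\lesssim1$.
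\end{proof}

\section{From the supremum norm to the multiplier norm}\label{diag}

We now combine the maximum principle with an estimate of Caccioppoli type, in which the majorant of Proposition \ref{major} serves as the cutoff function. Unmarked norms are again those of $H^2_d$.

\begin{proof}[Proof of Theorem \ref{thmdiag}]
Let $\sigma=1-a$ and $\|\phi\|_{\Mult(\cD_a)}\le1$. Write $\phi=u+v$, where $v$ lies in the invariant subspace $\cN$ and $u\in\cN^\perp$. By Theorem \ref{thmmax}, together with Lemma \ref{ball}(c) if $a=0$, we have $\|u\|_\infty\lesssim1$.

We do not yet know that $u$ is a multiplier, so we regularize. For $\epsilon>0$, let $\Lambda$ multiply homogeneous polynomials of degree $n$ by $(1+\epsilon(n+1)^{3/2-\sigma})^{1/2}$. Then
$$\|\Lambda f\|_{\cD_a}^2\asymp\|f\|_{(\sigma)}^2+\epsilon\|f\|_{(3/2)}^2 .$$
No constant below depends on $\epsilon$. By Lemma \ref{ball}(b), the norm $\mu$ of $M_u\Lambda^{-1}$ on $\cD_a$ is finite. On the Hardy space, whose norm is comparable to $\|\cdot\|_{(1-d)}$, this operator has norm at most $\|u\|_\infty$. Interpolation of weighted $\ell^2$ spaces shows that its norm on $H^2_d$ is $\lesssim L$, where
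$$L=1+\mu^{\alpha},\qquad\alpha=\frac{d-1}{d-1+\sigma}<1 .$$
Also, $\|\phi\|_\cM\le1$ by Lemma \ref{ball}(d), and $\Lambda$ commutes with rotations. Hence
\begin{equation}\label{L}
\|u_\lambda h\|+\|v_\lambda h\|\lesssim L\|\Lambda h\|,\qquad\lambda\in\TT .
\end{equation}

Let $f$ be a polynomial with $\|\Lambda f\|_{\cD_a}=1$, and take $F$ from Proposition \ref{major}. Then $\|\Lambda F\|_{\cD_a}\lesssim1$, and $F\in\Mult(\cD_a)$ by Lemma \ref{ball}(b). For $g\in\cD_a$, set
$$\Gamma(g)^2=\int\|F\Delta_\lambda g\|^2dJ=\int\|F_\lambda\Delta_\lambda g\|^2dJ<\infty .$$
The two integrals agree because $\|F_\lambda\Delta_\lambda g\|=\|F\Delta_{\bar\lambda}g\|$. From $F\Delta_\lambda\phi=\Delta_\lambda(F\phi)-\phi_\lambda\Delta_\lambda F$ and Lemma \ref{ball}(a), we get $\Gamma(\phi)\le2\|F\|_{\cD_a}\lesssim1$.

Since $F^2v\in\cN$, we have $\la F^2v,u\ra_{\cD_a}=0$. Expand this by Lemma \ref{ball}(a), using
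$$\Delta_\lambda(F^2v)=F^2\Delta_\lambda\phi-F^2\Delta_\lambda u+(F+F_\lambda)v_\lambda\Delta_\lambda F .$$
The result is
\begin{align*}
\int\la F^2\Delta_\lambda u,\Delta_\lambda u\ra\,dJ={}&\la Fv,F^*u\ra+\int\la F\Delta_\lambda\phi,F^*\Delta_\lambda u\ra\,dJ\\
&+\int\la v_\lambda\Delta_\lambda F,(F+F_\lambda)^*\Delta_\lambda u\ra\,dJ .
\end{align*}
Take real parts and apply \eqref{sqrt} to $F^2$ and $F_\lambda^2$. By \eqref{L},
$$\|Fu\|^2+\|Fv\|^2+\int\|v_\lambda\Delta_\lambda F\|^2dJ\lesssim L^2\|\Lambda F\|^2_{\cD_a}\lesssim L^2 .$$
We arrive at $\Gamma(u)^2\lesssim L^2+\Gamma(\phi)\Gamma(u)+L\,\Gamma(u)$, so that $\Gamma(u)\lesssim L$.

Finally, $\Delta_\lambda(fu)=(f/F)F\Delta_\lambda u+u_\lambda\Delta_\lambda f$. Using $\|f/F\|_\cM\lesssim1$ and \eqref{L} once more, we obtain
$$\|fu\|_{\cD_a}\lesssim\Gamma(u)+L\|\Lambda f\|_{\cD_a}\lesssim L .$$
This says that $\mu\lesssim1+\mu^\alpha$, whence $\mu\lesssim1$. Letting $\epsilon\to0$ gives $\|fu\|_{\cD_a}\lesssim\|f\|_{\cD_a}$ for all polynomials $f$. So $u$ and $v$ are multipliers of norm $\lesssim1$.
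\end{proof}

\section{When is Pick interpolation linear?}\label{linear}

\subsection{The threshold on the ball}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). The functions in $\cD_b$ that vanish on $E$ form a multiplier invariant subspace, and $P_E$ is the projection onto its orthogonal complement. If $a=b$, apply Theorem \ref{thmdiag}. If $a<b$, let $p=\min\{b,1\}$ and $s=(1-\la z,w\ra)^{-p}$. This is a complete Pick factor of the kernel of $\cD_b$. For $a>0$ the kernel of $\cD_a$ is $s^{a/p}$, with $a/p<1$. For $a=0$ the kernel $1+\log s$ gives an equivalent norm on $\cD_0$. In both cases Theorem \ref{thmpairs} applies.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). We use the averaging argument behind the Faber and Kharshiladze--Lozinski theorems (see \cite[Chapter 6]{Cheney}). Suppose that (iii) holds and $a\ge1$. Fix $N\ge2$, let $r=1-1/N$, and let $e$ be the first coordinate vector. For $0<\rho<1$, let $T_\rho$ be the linear operator of interpolation that (iii) provides for $\{\zeta e:\zeta^N=\rho^N\}$. For polynomials $\phi$ in $z_1$, define
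$$A_\rho\phi=\int_\TT(T_\rho\phi_\lambda)(\bar\lambda re)\,dm(\lambda).$$
By \eqref{growth}, $|A_\rho\phi|\lesssim N^{(b-a)/2}\|\phi\|_{\Mult(\cD_a,\cD_b)}$. Also, $A_\rho z_1^n=c_n(\rho)r^n$, where $c_n(\rho)$ is the $n$th Taylor coefficient of $\zeta\mapsto(T_\rho z_1^n)(\zeta e)$.

Let $\rho\to0$. If $n\ge N$, then $T_\rho z_1^n=\rho^NT_\rho z_1^{n-N}$, so $c_n(\rho)\to0$. If $n<N$, the functions $(T_\rho z_1^n)(\zeta e)-\zeta^n$ form a normal family and have $N$ zeros tending to the origin, so $c_n(\rho)\to1$.

Now take $\phi=\sum_{0<|j|\le N/2}z_1^{N+j}/j$, which is bounded independently of $N$. Since $a\ge1$, the operator $M_{z_1}$ is a contraction on $\cD_a$. Von Neumann's inequality then gives $\|\phi\|_{\Mult(\cD_a)}\lesssim1$. Every multiple of $\phi$ has only terms of degree at least $N/2$, so $\|\phi\|_{\Mult(\cD_a,\cD_b)}\lesssim N^{(a-b)/2}$. Therefore
$$\log N\lesssim\sum_{1\le j\le N/2}\frac{r^{N-j}}j=\lim_{\rho\to0}|A_\rho\phi|\lesssim1,$$
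which is false for large $N$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{corpick}]
In both cases $k$ is a normalized complete Pick factor of $\ell$. Theorem \ref{pick} provides a contractive multiplier $\phi$ with $\phi(\lambda_i)=w_i$, and $u=P_E\phi$ for $E=\{\lambda_1,\dots,\lambda_N\}$. Apply Theorem \ref{thmpairs} or Theorem \ref{thmdiag}.
\end{proof}

For the sequences characterized in \cite{Tsikalas}, we obtain a canonical choice of Beurling functions.

\begin{corollary}
Let $(k,\ell)$ be as in Corollary \ref{corpick}, and let $E=\{\lambda_i\}$ be interpolating for $\Mult(\cH_k,\cH_\ell)$. That is, assume that for every $w\in\ell^\infty$ some multiplier takes the values $w_i\|\ell_{\lambda_i}\|/\|k_{\lambda_i}\|$ on $E$. Let $h_i\in\cH_\ell$ be the function of least norm with $h_i(\lambda_j)=\delta_{ij}$. Then
$$w\mapsto\sum_iw_i\frac{\|\ell_{\lambda_i}\|}{\|k_{\lambda_i}\|}\,h_i$$
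is bounded from $\ell^\infty$ to $\Mult(\cH_k,\cH_\ell)$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.2(a)]{AHMR}, such a sequence is interpolating for $\cH_\ell$, so the normalized kernels form a Riesz sequence. Thus $P_E\phi=\sum\phi(\lambda_i)h_i$ in $\cH_\ell$. By the open mapping theorem, the given values are attained by some $\phi$ of multiplier norm at most $C_E\|w\|_\infty$. The series equals $P_E\phi$, and $P_E$ is bounded in the multiplier norm.
\end{proof}

\begin{corollary}
Let $d<\infty$ and $0\le a<1$.
\begin{itemize}
\item[(a)] For every closed multiplier invariant subspace $\cN\subset\cD_a$, the ideal $\cN\cap\Mult(\cD_a)$ is complemented in $\Mult(\cD_a)$, with a constant independent of $\cN$.
\item[(b)] The monomials, listed in order of nondecreasing degree, form a Schauder basis of the norm closure of the polynomials in $\Mult(\cD_a)$.
\end{itemize}
\end{corollary}

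\begin{proof}
Part (a) is immediate from Theorem \ref{thmdiag}. For (b), each tail of the list spans a multiplier invariant subspace. So the partial sum operators are uniformly bounded in the multiplier norm.
\end{proof}

\subsection{A non-example}
Theorems \ref{thmpairs} and \ref{thmdiag} might suggest a common generalization to all pairs $(k,kg)$, where $k=s^a$ and $g$ is an arbitrary kernel. No bound depending only on $a$ holds there, even for $g$ of rank two.

\begin{example}
Let $k(z,w)=(1-z\bar w)^{-a}$ on $\DD$, with $0<a<1$, and fix $n$. Choose unit vectors $y_1,\dots,y_n\in\mathbb R^2$ with $y_j\perp y_1+\dots+y_{j-1}$. Then $y_{n+1}=(y_1+\dots+y_n)/\sqrt n$ is also a unit vector. For small $\epsilon>0$, put $r_j=1-\epsilon^j$. Define $y(r_j)=y_j$ for $1\le j\le n+1$, and $y(z)=y_1$ elsewhere. Let
$$\ell(z,w)=k(z,w)\la y(z),y(w)\ra,\qquad u=\sum_{j=1}^n\frac{\ell_{r_j}}{k(r_j,r_j)},\qquad E=\{r_1,\dots,r_n\}.$$
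As $\epsilon\to0$, the ratio $k(r_i,r_j)/k(r_j,r_j)$ tends to $0$ if $i<j$ and to $2^a$ if $i>j$. Hence $u(r_i)\to1$ for $i\le n$, while $u(r_{n+1})\to2^a\sqrt n$.

The normalized Gram matrices of $k$ and $\ell$ on $E$ tend to the identity. So, for small $\epsilon$, Theorem \ref{pick} gives $\phi\in\Mult(\cH_k,\cH_\ell)$ of norm at most $2$ that agrees with $u$ on $E$. But $P_E\phi=u$, and by \eqref{growth} the multiplier norm of $u$ is at least $|u(r_{n+1})|\ge\sqrt n$.
\end{example}

In the proof of Theorem \ref{thmdiag}, the dimension entered only through the interpolation with the Hardy space. This leaves the following problem open.

\begin{question}
\textit{Does Theorem \ref{thmmax} remain true with the multiplier norm of $P\phi$ in place of its supremum norm?}
\end{question}

\end{document}
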